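\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Derandomizing Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a free ergodic finite-valued process on a countably infinite amenable group. A \emph{randomized factor} of it is a process $Y$ obtained by applying an equivariant map to $X$ and independent i.i.d.\ noise. We show that the noise can be removed precisely when the entropy of $Y$ is at most that of $X$. There is then a deterministic equivariant map $f$ such that $f(X)$ has the law of $Y$, and the joint law of $X$ and $f(X)$ on a prescribed finite window is \emph{exactly} that of $X$ and $Y$. We prove a corresponding isomorphism theorem. This settles the equivariant form of a question of Gurel-Gurevich and Peled for finite alphabets and local relations, and yields monotone Sinai and Ornstein theorems for dependent processes.

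We also show that their conjecture on non-equivariant deterministic couplings, which Kun disproved, holds for every product of two conditionally atomless couplings.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Main Theorems}
Let $\Gamma$ be a countably infinite amenable group with identity $o$, such as $\Z^d$. A \emph{process} is a random element $X$ of $A^\Gamma$, for a finite set $A$, whose law is invariant under shifts. Processes considered together are assumed jointly invariant. We write $h(X)$ for the Kolmogorov--Sinai entropy, $X_F$ for the restriction to $F\subset\Gamma$, and $\sim$ for equality in law. A process is \emph{free} if almost surely no nontrivial shift fixes it. On $\Z^d$, every ergodic process of positive entropy is free.

A measurable map is \emph{equivariant} if it commutes with shifts. We call $Y$ a \emph{randomized factor} of $X$ if
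\[
(X,Y)\sim(X,\Phi(X,U))
\]
for some equivariant $\Phi$, where $(U_g)_{g\in\Gamma}$ are i.i.d.\ uniform on $[0,1]$ and independent of $X$. Independent thinning, noisy channels and local Markov dynamics all produce randomized factors. Our main result says that entropy is the only obstacle to doing without $U$.

\begin{theorem}\label{factor}
Let $X$ be a free ergodic process, let $Y$ be a randomized factor of $X$, and let $F\subset\Gamma$ be finite. There is an equivariant map $f$ with
\begin{equation}\label{goal}
f(X)\sim Y\qquad\text{and}\qquad (X_F,f(X)_F)\sim(X_F,Y_F)
\end{equation}
if and only if $h(Y)\le h(X)$.
\end{theorem}

\begin{theorem}\label{iso}
Let $X$ and $Y$ be free ergodic processes of equal entropy, each a randomized factor of the other. For every finite $F$ there is an isomorphism $f$ satisfying \eqref{goal}.
\end{theorem}

Gurel-Gurevich and Peled \cite[Section 1.3]{GP} asked for which relations $R$ between two probability spaces there is a measure-preserving map whose graph lies in $R$. Call a relation between configurations \emph{local} if it is defined by forbidding finitely many finite patterns and their shifts. Such a relation holds almost surely for $(X,f(X))$ as soon as it holds for $(X,Y)$ and \eqref{goal} is satisfied with $F$ large enough. Theorem~\ref{factor} therefore answers the equivariant version of their question: \emph{a free ergodic process has a deterministic equivariant map onto a given law, satisfying a given local relation, if and only if it has a randomized one and the entropy does not increase.}

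No mixing assumption is made. For example, let $X$ be any ergodic Gibbs measure of a finite-range interaction on $\Z^d$, at any positive temperature, and let $Y$ be the result of running heat-bath dynamics for a fixed time. By reversibility Theorem~\ref{iso} applies. Thus the joint law of the two times on any finite window is that of a deterministic, invertible, shift-commuting map which preserves the Gibbs measure.

For a coupling which is not given by a randomized factor, the randomness can still be reduced to zero entropy.

\begin{theorem}\label{zero}
Let $(X,Y)$ be any ergodic pair of processes with $X$ free and $h(Y)\le h(X)$, and let $F$ be finite. There is an ergodic pair $(X,Y')$ with $Y'\sim Y$, $(X_F,Y'_F)\sim(X_F,Y_F)$ and $h(X,Y')=h(X)$.
\end{theorem}

In particular, the $\bar d$-distance between two free ergodic processes is always attained by a joining whose entropy is the larger of their two entropies.

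The point of these theorems is the exact constraint on $F$. Without it they are close to known consequences of the weak Pinsker property \cite{Au}. Classical Ornstein theory, where it applies, reproduces a joint law approximately, which does not enforce a hard constraint. Exact constraints were obtained for i.i.d.\ processes on $\Z$ by Ball \cite{Ba}, by Quas and Soo \cite{QS}, who treat an arbitrary one-site relation under a strict entropy inequality, and by Soo \cite{So}, who treats two symbols and equal entropies. For Poisson processes see Holroyd, Lyons and Soo \cite{HLS}. All these constructions rely on independence. Ours relies on the relative theorems of Thouvenot \cite{Th} and Austin \cite{Au}, so it is not a new proof of the theorems of Sinai and Ornstein.

Finiteness of the alphabets cannot simply be dropped. A Poisson process on the line, cut into unit intervals, is an i.i.d.\ sequence of infinite entropy. Adding independent points is a randomized factor, and by \cite[Theorem 1.4]{GP} it has no deterministic substitute.

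\subsection{Monotone maps}
Let the alphabet be $\{0,\ldots,m\}$ with $m\ge1$, and call $f$ \emph{monotone} if $f(X)_g\le X_g$ almost surely for all $g$. Quas and Soo \cite[Questions 1--3]{QS} asked about monotone maps for equal entropies, for general ergodic sources, and for general targets. Theorems~\ref{factor} and \ref{iso} reduce such questions to finding a randomized map, which is often easy.

\begin{corollary}\label{markov}
Let $X$ and $Y$ be stationary Markov chains with irreducible aperiodic transition matrices $P$ and $Q$. Suppose that $P(i,\cdot)$ stochastically dominates $Q(j,\cdot)$ whenever $i\ge j$. Then a monotone equivariant map from $X$ to $Y$ exists if and only if $h(Y)\le h(X)$, and a monotone isomorphism exists if and only if $h(Y)=h(X)$.
\end{corollary}

\begin{corollary}\label{sinai}
Let $X$ be a free ergodic process on $\Z^d$ and let $q$ be a probability vector with $H(q)\le h(X)$. Suppose that the conditional law of $X_0$ given its lexicographic past almost surely dominates $q$. Then there is a monotone equivariant map from $X$ to the i.i.d.\ process with marginal $q$.
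\end{corollary}

Corollary~\ref{markov} covers the Markov chain proposed as a test case in \cite[Question 3]{QS}. For downward FKG measures on $\{0,1\}^\Z$, Liggett and Steif \cite{LS} showed that the conditional hypothesis of Corollary~\ref{sinai} is equivalent to domination of the product measure. So \cite[Question 2]{QS} has a positive answer for these measures; we do not settle it in general. Question 3 there has a negative answer, which also shows that the randomized factor in Theorem~\ref{factor} cannot be replaced by an arbitrary invariant coupling.

\begin{proposition}\label{counter}
There are an i.i.d.\ process $X$ and a Markov chain $Y$ on $\Z$, with $Y\le X$ in an ergodic coupling, such that the law of $Y$ is the image of that of $X$ under an equivariant map, but under no monotone one.
\end{proposition}

\subsection{Non-equivariant couplings and the conjecture}
A coupling $(X,Y)$ of two laws on standard Borel spaces is \emph{conditionally atomless} if the law of $X$ given $Y$ almost surely has no atoms. It was conjectured in \cite{GP} that a relation satisfied by such a coupling is also satisfied by a deterministic one. Kun \cite{Ku} found a counterexample. We show that the obstruction disappears as soon as two independent problems are solved together.

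\begin{theorem}\label{two}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent conditionally atomless couplings, and put $X=(X_1,X_2)$. There is a measurable $f=(f_1,f_2)$ with
\[
f(X)\sim(Y_1,Y_2)\qquad\text{and}\qquad (X_i,f_i(X))\sim(X_i,Y_i),\quad i=1,2.
\]
\end{theorem}

Thus Kun's relation $R$ admits no deterministic coupling, while $R\times R$ admits one. It is remarked in \cite{GP} that the method there extends to some product relations. Their non-equivariant thickening theorems are the special cases of Theorem~\ref{two} obtained by cutting the line into two half-lines.

\section{Extractors and correctors}\label{tools}

We borrow from \cite{GP} the idea of extracting from $X$ randomness that the output nearly fails to reveal, and then correcting it rarely so that it is not revealed at all. Recycling hidden randomness is also the idea behind del Junco's star-coupling \cite{dJ}, used in \cite{QS,So}. This section gives versions of extraction and correction for dependent processes.

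Here $T$ is an ergodic automorphism of a standard probability space, and a \emph{factor} is a $T$-invariant sub-$\sigma$-algebra. A \emph{sequence} $Z$ always has the form $Z(j)=Z(0)\circ T^j$. We write $Z[N]=(Z(0),\ldots,Z(N-1))$ and, for finite-valued $Z$ and a factor $\cH$,
\[
h(Z\mid\cH)=\lim_N\tfrac1N H(Z[N]\mid\cH)=\inf_N\tfrac1N H(Z[N]\mid\cH).
\]
Logarithms are natural, and the chain rule for $h$ is used freely.

Fix factors $\cG\subset\cH$ with $T$ aperiodic on $\cG$. For all $N$, $\eta>0$ and integrable $\xi\ge0$, there is $E\in\cG$ such that
\begin{equation}\label{tower}
E,\ldots,T^{N-1}E\text{ are disjoint},\qquad N\P(E)>1-\eta,\qquad \int_E\xi\,d\P\le\frac{\E\xi}{N}.
\end{equation}
Indeed, Rokhlin's lemma gives the first two properties, and one of the $N$ levels can serve as a base having the third.

Fix also a $\cG$-measurable $\{0,1\}$-valued sequence $M$ with $\P(M(0)=1)=\theta$, and a positive probability vector $\nu$ on a finite set $\Sigma$. For $i=0,1$ let $Z^i(j)=Z(j)$ if $M(j)=i$, and $Z^i(j)=*$ otherwise. For a $\Sigma$-valued sequence $Z$ put
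\[
\Delta(Z\mid\cH)=\E\big[-M(0)\log\nu(Z(0))\big]-h(Z^1\mid\cH).
\]
This measures how far $Z$ is, on the sites where $M=1$, from being i.i.d.\ with law $\nu$ and independent of $\cH$. Indeed, let $I=\{0\le j<N: M(j)=1\}$ and let $q$ be the conditional law of $(Z(j))_{j\in I}$ given $\cH$. Writing $D$ for the Kullback--Leibler divergence, we have
\begin{equation}\label{KL}
\E D(q\|\nu^I)=N\E\big[-M(0)\log\nu(Z(0))\big]-H(Z^1[N]\mid\cH)\le N\Delta(Z\mid\cH).
\end{equation}

The first lemma provides the extractor. Its opening computation is the usual soft covering bound of information theory; see \cite{Ha}.

\begin{lemma}\label{extractor}
Let $X$ be a sequence with values in a finite set $A$ and with $h(X\mid\cH)>\theta H(\nu)$. For every $\delta>0$ there is a $\Sigma$-valued sequence $\hat W$, measurable with respect to $\cG$ and $X$, such that $\Delta(\hat W\mid\cH)<\delta$.
\end{lemma}

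\begin{proof}
Write $h=h(X\mid\cH)$. Let $p$ be the conditional law of $X[N]$ given $\cH$. For a map $c:A^N\to\Sigma^N$, let $q$ be the conditional law of $c(X[N])_I$ given $\cH$, so that
\[
D(q\|\nu^I)=\sum_x p(x)\log\frac{q(c(x)_I)}{\nu^I(c(x)_I)}.
\]
Choose the values of $c$ independently with law $\nu^N$. Given $c(x)$, the mean of $q(c(x)_I)$ is at most $p(x)+\nu^I(c(x)_I)$. By Jensen's inequality, the average of $\E D(q\|\nu^I)$ over $c$ is therefore at most
\begin{equation}\label{soft}
\E\log\Big(1+\frac{p(X[N])}{\nu^I(\tilde W_I)}\Big),
\end{equation}
where $\tilde W\sim\nu^N$ is independent of everything else.

By the conditional Shannon--McMillan theorem, $-\frac1N\log p(X[N])\to h$ in $L^1$. Also $-\frac1N\log\nu^I(\tilde W_I)\to\theta H(\nu)<h$ in probability. So the integrand in \eqref{soft} tends to $0$ in probability. It is bounded by a constant times $N$, and hence \eqref{soft} is $o(N)$. The $L^1$ convergence also gives $\E|H(p)-Nh|=o(N)$. Given $\eta>0$, we may thus fix $N$ and $c$ so that
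\[
\xi:=D(q\|\nu^I)+|H(p)-Nh|
\]
has mean less than $\eta N$.

Take $E$ as in \eqref{tower}. Define $\hat W$ by setting $\hat W[N]=c(X[N])$ on $E$, and letting $\hat W(0)$ be a fixed symbol outside the tower. With $C$ denoting constants that depend only on $A$ and $\nu$,
\[
\E\big[-M(0)\log\nu(\hat W(0))\big]\le\int_E\big(D(q\|\nu^I)+H(q)\big)\,d\P+C\eta .
\]
The positions of the blocks of the tower are known given $\cH$. On $E$, the entropy of $X[N]$ that remains after observing $c(X[N])_I$ is $H(p)-H(q)$. Subadditivity over the blocks and the uncovered sites gives
\[
h(X\mid\cH,\hat W^1)\le\int_E\big(H(p)-H(q)\big)\,d\P+C\eta .
\]
Since $\hat W^1$ is determined by $\cH$ and $X$, we have $h(\hat W^1\mid\cH)=h-h(X\mid\cH,\hat W^1)$. Therefore
\[
\Delta(\hat W\mid\cH)\le\int_E\big(D(q\|\nu^I)+H(p)\big)\,d\P-h+2C\eta\le\int_E\xi\,d\P+2C\eta,
\]
using $N\P(E)\le1$. This is at most $(1+2C)\eta$, and $\eta$ was arbitrary.
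\end{proof}

Our corrector is a measure-preserving transformation. This is what will keep the law of the output exact.

\begin{lemma}\label{corrector}
Suppose that the whole $\sigma$-algebra is generated by $\cH$ and an i.i.d.\ sequence $V$, uniform on $[0,1]$ and independent of $\cH$. Let $W$ and $\hat W$ satisfy $\Delta(W\mid\cH)<\delta$ and $\Delta(\hat W\mid\cH)<\delta$. Then there is an automorphism $\alpha$ which commutes with $T$, fixes every set in $\cH$, and satisfies
\[
\P\big(W^1(0)\circ\alpha\ne\hat W^1(0)\big)<2\sqrt\delta .
\]
\end{lemma}

\begin{proof}
For two laws on words, call the least expected Hamming distance over their couplings their \emph{distance}. Marton's inequality \cite{Ma} says that the distance between $q$ and $\nu^I$ is at most $(|I|D(q\|\nu^I)/2)^{1/2}$. By \eqref{KL}, Jensen's inequality and the triangle inequality, the conditional laws of $W^1[N]$ and $\hat W^1[N]$ given $\cH$ are at mean distance at most $N\sqrt{2\delta}$, for every $N$.

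Fix $\eta>0$ and let $v(j)$ consist of the first $\ell$ binary digits of $V(j)$. For $\ell$ and $r$ large there are sequences $Z,\hat Z$ such that $Z(0),\hat Z(0)$ are measurable with respect to $\cH$ and $v(-r),\ldots,v(r)$, and differ from $W^1(0),\hat W^1(0)$ respectively with probability less than $\eta$. Fix $N>2r/\eta$ and let $J=\{r,\ldots,N-r-1\}$.

Given $\cH$, the word $v[N]$ is uniform on a finite set $\Lambda$, and the restrictions of $Z$ and $\hat Z$ to $J$ are functions $z(v[N])$ and $\hat z(v[N])$ of it. Let $\xi$ be the distance between their conditional laws. Then $\E\xi\le N(\sqrt{2\delta}+2\eta)$. An optimal coupling lifts to a coupling of two uniform elements of $\Lambda$. By Birkhoff's theorem on doubly stochastic matrices, there is therefore a permutation $\pi$ of $\Lambda$ such that the Hamming distance between $z(\pi(s))$ and $\hat z(s)$, averaged over $s\in\Lambda$, is at most $\xi$. Taking the first such permutation in a fixed list makes $\pi$ measurable with respect to $\cH$.

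Take $E$ as in \eqref{tower}. A point of our space is a point of the factor $\cH$ together with the sequence $V$. Let $\alpha$ act on each block of the tower by applying the permutation $\pi$ of that block to its word $v[N]$, leaving all other data unchanged. Then $\alpha$ is invertible, preserves the measure, commutes with $T$ and fixes $\cH$. Moreover,
\[
\P\big(Z(0)\circ\alpha\ne\hat Z(0)\big)\le\int_E\xi\,d\P+\frac{2r}N+\eta\le\sqrt{2\delta}+4\eta .
\]
Returning to $W^1$ and $\hat W^1$ costs a further $2\eta$. It remains to take $\eta$ small.
\end{proof}

\section{Existence of equivariant deterministic couplings}

We first state the results that we import. Let $X$ be a free process on an ergodic $\Gamma$-space. By Seward and Tucker-Drob \cite{ST}, $\sigma(X)$ contains invariant $\sigma$-algebras $\cG$ on which the action is free and has arbitrarily small entropy $h(\cG)$. Given such a $\cG$, the theorems of Dye and Ornstein--Weiss \cite{OW} provide an ergodic automorphism $T$ with the same orbits as $\Gamma$, such that the group element carrying $\omega$ to $T\omega$ is $\cG$-measurable. We may take $T$ to have zero entropy on $\cG$.

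For a process $Z$, the sequence $Z(j)=Z_o\circ T^j$ is then a $\cG$-measurable rearrangement of $(Z_g)$. Consequently a $\sigma$-algebra $\cH\supset\cG$ is $T$-invariant if and only if it is $\Gamma$-invariant. For such $\cH$, being i.i.d.\ and independent of $\cH$ means the same in both indexings, and an automorphism which fixes $\cH$ and commutes with $T$ also commutes with $\Gamma$. By Rudolph and Weiss \cite[Theorem 2.6]{RW}, the entropy $h(Z\mid\cH)$ is the same for $T$ and for $\Gamma$. Below, conditioning on $X$ always includes conditioning on $\cG$.

The following two theorems concern an ergodic automorphism $T$ and a factor $\cH$ of finite entropy.

\begin{theorem}[Thouvenot \cite{Th}; see also \cite{Ki}]\label{thouvenot}
Let $U$ be an i.i.d.\ sequence independent of $\cH$, and let $Y$ be a finite-valued sequence measurable with respect to $\cH$ and $U$. Then $\cH\vee\sigma(Y)=\cH\vee\sigma(W)$ for some finite-valued i.i.d.\ sequence $W$ independent of $\cH$.
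\end{theorem}

(The case of finite-valued $U$ implies the general one, since the conclusion passes to limits in the relative $\bar d$-metric, as is also shown in \cite{Th}.)

\begin{theorem}[Austin \cite{Au}]\label{austin}
For every $\delta>0$ there are a factor $\cH^+\supset\cH$ with $h(\cH^+\mid\cH)<\delta$ and an i.i.d.\ sequence independent of $\cH^+$ which, together with $\cH^+$, generates the whole $\sigma$-algebra.
\end{theorem}

We measure the randomness in a coupling by
\[
\err(X,Y)=\inf_\phi\P(Y_o\ne\phi(X)),
\]
where $\phi$ ranges over measurable functions. The main step lowers this quantity by a fixed factor.

\begin{proposition}\label{step}
Let $X$ be free and ergodic, and let $Y$ be a randomized factor of $X$ with $h(Y)\le h(X)$. For every finite $K\subset\Gamma$ and $\eps>0$ there is a randomized factor $Y'$ of $X$ such that:
\begin{enumerate}
\item $Y'\sim Y$ and $(X_o,Y'_o)\sim(X_o,Y_o)$.
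\item The laws of $(X_K,Y'_K)$ and $(X_K,Y_K)$ are within $\eps$ in total variation.
\item $\err(X,Y')\le\frac23\err(X,Y)+\eps$.
\item If $X$ is a randomized factor of $Y$, then it is one of $Y'$.
\end{enumerate}
\end{proposition}

Informally, we mark a third of the sites, in very large patches. We freeze $X$ on the marked sites and $Y$ on the unmarked ones, and replace $Y$ by $Y\circ\alpha$ for an automorphism $\alpha$ which preserves the frozen data. At every site one of the two coordinates is frozen, so the one-site joint law cannot change. The entropy inequality leaves enough of $X$ unfrozen to supply the noise needed on the marked sites, and $\alpha$ substitutes the one for the other.

\begin{proof}
Let $b=h(Y\mid X)$. Choose $\cG\subset\sigma(X)$ and $T$ as above, with $h(\cG)<b/6$ if $b>0$. By Theorem~\ref{thouvenot}, $\sigma(X,Y)=\sigma(X,W)$ for an i.i.d.\ sequence $W$ independent of $X$. Its one-site law $\nu$ has $H(\nu)=b$. If $b=0$ then $Y$ is a function of $X$ and we take $Y'=Y$. Assume from now on that $b>0$. We work on the ergodic space of $(X,Y,U')$, where $U'$ is a new independent i.i.d.\ uniform process.

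Put $\theta=1/3$. For large $n$ choose $B_n\in\cG$ with $\P(B_n)=\theta$ and $\P(B_n\triangle TB_n)\le2/n$, for instance a part of a Rokhlin tower of height $n$. Let $M$ be the process with $M_o=1_{B_n}$. We suppress its dependence on $n$, and $o(1)$ refers to $n\to\infty$. The probability that $M$ is not constant on a fixed finite set is $o(1)$, in either indexing. By the mean ergodic theorem,
\begin{equation}\label{indep}
\E[1_{B_n}\xi]\to\theta\,\E\xi\qquad\text{for every bounded }\xi .
\end{equation}
With the notation of Section~\ref{tools}, the frozen data are
\[
\cH=\cG\vee\sigma(X^1,Y^0).
\]

For each $\eta>0$ there are $r$ and a function $\psi$, not depending on $n$, such that
\begin{equation}\label{local}
\P\Big(Y_o\ne\psi\big(\cG;\,X(j),W(j):|j|\le r\big)\Big)<\eta ,
\end{equation}
where the first argument stands for the point of the factor $\cG$.

\begin{claim}\label{entropy}
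We have $\Delta(W\mid\cH)=o(1)$ and $h(X\mid\cH)\ge b/2-o(1)$.
\end{claim}

\begin{proof}
When $M\equiv i$ on $[-r,r]$, the function in \eqref{local} can be computed from $X$ and $W^i$. Fano's inequality thus gives
\[
h(Y^i\mid X,W^i)=o(1),\qquad i=0,1 .
\]
Since $W$ is i.i.d.\ and independent of $X$, which determines $M$, we have
\[
h(W^1\mid X)=h(W^1\mid X,W^0)=\E\big[-M(0)\log\nu(W(0))\big]=\theta b .
\]
Hence
\[
h(W^1\mid\cH)\ge h(W^1\mid X,W^0,Y^0)\ge\theta b-h(Y^0\mid X,W^0)=\theta b-o(1),
\]
which is the first assertion. Similarly,
\begin{equation}\label{Yone}
h(Y^1\mid X)\le h(W^1\mid X)+h(Y^1\mid X,W^1)=\theta b+o(1).
\end{equation}

Next fix $N$. Outside an event in $\cG$ of probability $o(1)$, the word $(X^1,Y^0)[N]$ amounts to $X[N]$ on $B_n$ and to $Y[N]$ off $B_n$. Applying \eqref{indep} to the entropies of the conditional laws of these two words given $\cG$, we get
\[
H\big((X^1,Y^0)[N]\mid\cG\big)=\theta H(X[N]\mid\cG)+(1-\theta)H(Y[N]\mid\cG)+o(1).
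\]
As $N$ is arbitrary and $h(Y)\le h(X)$, it follows that
\begin{equation}\label{frozen}
h(X^1,Y^0\mid\cG)\le\theta h(X\mid\cG)+(1-\theta)h(Y\mid\cG)+o(1)\le h(X)+o(1).
\end{equation}
Finally, the chain rule gives
\[
h(X)-h(\cG)+b=h(X,Y\mid\cG)\le h(X^1,Y^0\mid\cG)+h(X\mid\cH)+h(Y^1\mid X).
\]
By \eqref{Yone} and \eqref{frozen}, $h(X\mid\cH)\ge(1-\theta)b-h(\cG)-o(1)\ge b/2-o(1)$.
\end{proof}

Apply Theorem~\ref{austin} to $\cH$ inside $\sigma(X,Y)$, with $\delta=1/n$. Passing from $\cH$ to $\cH^+$ lowers conditional entropies by at most $1/n$. So Claim~\ref{entropy} holds for $\cH^+$ as well, and $h(X\mid\cH^+)>\theta H(\nu)$ for large $n$. Lemma~\ref{extractor} gives a sequence $\hat W$, \emph{determined by $X$}, with $\Delta(\hat W\mid\cH^+)<1/n$.

The i.i.d.\ sequence from Theorem~\ref{austin}, combined with $U'$, has an atomless marginal and can be recoded as a uniform sequence $V$. So Lemma~\ref{corrector} applies over $\cH^+$. It gives an automorphism $\alpha$ which fixes $\cH^+$, commutes with $T$ and hence with $\Gamma$, and satisfies
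\begin{equation}\label{match}
\P\big(W^1(0)\circ\alpha\ne\hat W^1(0)\big)=o(1).
\end{equation}

We claim that $Y'=Y\circ\alpha$ has the required properties when $n$ is large. It has the law of $Y$. It is an equivariant function of $(X,Y,U')$, so it is a randomized factor of $X$. Also $(X,Y')\sim(X\circ\alpha^{-1},Y)$, and $X\circ\alpha^{-1}$ is an equivariant function of $(X,Y,U')$. This gives (4).

The events $\{M\equiv0\text{ on }K\}$ and $\{M\equiv1\text{ on }K\}$ are $\alpha$-invariant. On the first, $(X_K,Y'_K)=(X_K,Y_K)$, because $\alpha$ fixes $Y^0$. On the second, $(X_K,Y'_K)=(X_K,Y_K)\circ\alpha$, because $\alpha$ fixes $X^1$. So the two laws in (2) differ by at most the probability that $M$ is not constant on $K$. This is $o(1)$, and it is zero when $K=\{o\}$. We have proved (1) and (2).

To prove (3), we predict $Y'_o$ from $X$. Off $B_n$ we have $Y'_o=Y_o$, and we use a fixed optimal predictor of $Y_o$. By \eqref{indep}, the errors made there have probability $\frac23\err(X,Y)+o(1)$. On $B_n$ we use
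\[
\psi\big(\cG;\,X(j),\hat W(j):|j|\le r\big).
\]
Compose \eqref{local} with $\alpha$. When $M\equiv1$ on $[-r,r]$, the map $\alpha$ fixes the first argument of $\psi$ and each $X(j)$. By \eqref{match} it also turns each $W(j)$ into $\hat W(j)$, except with probability $o(1)$. So the errors made on $B_n$ have probability at most $\eta+o(1)$. Taking $\eta<\eps$ finishes the proof.
\end{proof}

The theorems now follow by a category argument, in the manner of Burton and Rothstein \cite{BR}.

\begin{proof}[Proof of Theorem~\ref{factor}]
Equivariant maps do not increase entropy, so the condition is necessary. For sufficiency, we may assume that $o\in F$. Replacing $X_g$ and $Y_g$ by the blocks $X_{gF}$ and $Y_{gF}$, we may then assume that $F=\{o\}$.

Let $\cC$ be the set of laws of pairs $(X,Y')$ in which $Y'$ is a randomized factor of $X$ satisfying (1) of Proposition~\ref{step}. Let $\cJ$ be its closure in the weak topology. This is a nonempty compact metrizable space of invariant laws, all of which satisfy (1).

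In the definition of $\err$ it suffices to use functions $\phi$ of finitely many coordinates. Hence $\err$ is upper semicontinuous on $\cJ$, and the set $\{\err<\delta\}$ is open for each $\delta>0$. It is also dense. Indeed, applying Proposition~\ref{step} $k$ times to an element of $\cC$ gives an element of $\cC$ within $k\eps$ of it on $K$ and with $\err\le(2/3)^k+3\eps$.

By Baire's theorem, $\err=0$ for a residual set of laws in $\cJ$. Under any of them $Y'_o$ is a function of $X$. By invariance, $Y'=f(X)$ for an equivariant $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Repeat the last proof, keeping in $\cC$ only those laws under which $X$ is also a randomized factor of $Y'$. By (4), Proposition~\ref{step} preserves this class, and it may also be applied with the two processes interchanged. So both $\err(X,Y')=0$ and $\err(Y',X)=0$ hold on a residual subset of $\cJ$. Each of $X$ and $Y'$ is then an equivariant function of the other.
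\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Let $\cC$ be the set of laws of ergodic pairs $(X,Y')$ with $Y'\sim Y$ and the prescribed law on $F$, and let $\cJ$ be its closure. Take a pair in $\cC$, a finite $K\supset F$ and $\delta>0$. Choose $\cG$ and $T$ as above and apply Theorem~\ref{austin} to $\sigma(X)$ inside $\sigma(X,Y')$. By Krieger's generator theorem, the resulting factor is $\sigma(X,Z)$ for a finite-valued process $Z$. Thus $h(X,Z)<h(X)+\delta$, and $Y'$ is a randomized factor of $(X,Z)$.

Theorem~\ref{factor} gives $Y''=f(X,Z)\sim Y$ with $(X_K,Y''_K)\sim(X_K,Y'_K)$. The law of $(X,Y'')$ lies in $\cC$ and has entropy less than $h(X)+\delta$. So the laws with entropy less than $h(X)+\delta$ are dense in $\cJ$. They form an open set, since entropy is upper semicontinuous. The ergodic laws form a dense $G_\delta$ in $\cJ$, and Baire's theorem completes the proof.
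\end{proof}

\section{Monotone maps}

\begin{proof}[Proof of Corollary~\ref{markov}]
Consider the Markov chain on $\{(i,j):i\ge j\}$ which steps from $(i,j)$ according to a monotone coupling of $P(i,\cdot)$ and $Q(j,\cdot)$. The state $(0,0)$ can be reached from every state, so the chain has a unique stationary version. Its coordinates have the laws of $X$ and $Y$.

We can run this chain by first sampling $X$, and then drawing $Y_{n+1}$ from its conditional law given $(X_n,Y_n,X_{n+1})$, using $U_{n+1}$. Whenever $X_n=0$ we have $Y_n=0$, so the recursion can be started at the last visit of $X$ to $0$. Hence $Y$ is a randomized factor of $X$. Symmetrically, $Y_n=m$ forces $X_n=m$, and $X$ is a randomized factor of $Y$. Both chains are free and ergodic. Theorems~\ref{factor} and \ref{iso} with $F=\{0\}$ give the required maps, and the entropy conditions are clearly necessary.
\end{proof}

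\begin{proof}[Proof of Corollary~\ref{sinai}]
At each site $g$ take the quantile coupling of $q$ with the conditional law of $X_g$ given its past. Using $U_g$, draw $Y_g\le X_g$ from the conditional law, under this coupling, given $X_g$. Then $Y_g$ has law $q$ and is independent of $(X_{g'},U_{g'})_{g'<g}$, which determines the past of $Y$. So $Y$ is i.i.d.\ and is a randomized factor of $X$. Apply Theorem~\ref{factor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $Z_n,Z'_n$ be independent fair bits and let $G_n=Z_n+Z_{n+1}\bmod2$. Put
\[
X_n=3G_n+1+Z'_n,\qquad Y_n=3G_n+Z_n .
\]
Then $X$ is i.i.d., $Y$ is a Markov chain and $Y\le X$. The process $Y$ is an equivariant function of $Z\sim Z'$, so its law is an equivariant image of that of $X$.

Suppose that $f$ is monotone and equivariant with $f(X)\sim Y$. The event $\{f(X)_n\ge3\}$ is contained in $\{X_n\ge3\}$ and both have probability $1/2$, so they coincide. Hence $\tilde Z_n=f(X)_n\bmod3$ is a $\{0,1\}$-valued equivariant function of $X$ with
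\[
\tilde Z_0+\tilde Z_n=G_0+\cdots+G_{n-1}\pmod2 .
\]
Approximate $\tilde Z_0$, with error probability less than $1/4$, by a function of $X_{[-r,r]}$, and take $n=2r+2$. The left side is then predicted with probability greater than $1/2$ without looking at $X_{r+1}$. The right side is a fair bit independent of $(X_j)_{j\ne r+1}$, a contradiction.
\end{proof}

\section{Existence of non-equivariant deterministic couplings}

\begin{proof}[Proof of Theorem~\ref{two}]
We may assume that all four variables take values in $\{0,1\}^\N$. Let $\pi_i$ be the law of $(X_i,Y_i)$ and $P_i$ that of $X_i$. A \emph{brick} is a finite measure $\rho_1\times\rho_2$ with $\rho_i\ll\pi_i$. Each $\rho_i$ is then conditionally atomless.

Let $\cC$ be the set of probability measures which are countable sums of bricks and agree with $\pi_1\times\pi_2$ on each of the pairs
\begin{equation}\label{pairs}
(X_1,X_2),\qquad(Y_1,Y_2),\qquad(X_1,Y_1),\qquad(X_2,Y_2).
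\end{equation}
Its weak closure $\cJ$ is compact and nonempty, and its elements still have these four marginals. For a digit $\beta$ of $Y_1$ or $Y_2$ put
\[
e(\lambda)=\inf_\phi\int(\beta-\phi(X))^2\,d\lambda\le\tfrac14 .
\]
It suffices to use $[0,1]$-valued functions $\phi$ of finitely many digits, so $e$ is upper semicontinuous.

\begin{claim}\label{bricks}
For all $\lambda\in\cC$, $k\in\N$ and $\delta>0$ there is $\lambda'\in\cC$ which agrees with $\lambda$ on the first $k$ digits of the four variables and satisfies $e(\lambda')\le e(\lambda)-e(\lambda)^2+7\delta$.
\end{claim}

Iterating the claim shows that the open sets $\{e<\eps\}$ are dense in $\cJ$. By Baire's theorem some $\lambda\in\cJ$ has $e(\lambda)=0$ for every digit $\beta$. This $\lambda$ is the law of $(X,f(X))$ for a map $f$ as required.
\end{proof}

\begin{proof}[Proof of Claim~\ref{bricks}]
Increase $k$ so that $\beta$ is among the first $k$ digits, and some function $\phi$ of the first $k$ digits of $X$ has $\int(\beta-\phi)^2d\lambda<e(\lambda)+\delta$. Cut the bricks of $\lambda$ so that the first $k$ digits of all variables are constant on each.

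The $X_i$-marginal of each $\rho_i$ has a density with respect to $P_i$, which is a countable positive combination of indicators. Splitting the bricks accordingly, we may assume that each such density is a multiple of an indicator. Set aside bricks of total mass less than $\delta$, so that finitely many remain. Cut these once more along the finite algebras generated by their indicators. We obtain finitely many disjoint rectangles $C=C_1\times C_2$, on each of which $\phi$ is constant, such that the $X$-marginal of every remaining brick is a multiple of one of the measures
\[
P_C=P_1(\cdot\mid C_1)\times P_2(\cdot\mid C_2).
\]

Fix $C$. Let $u$ and $v$ be the total masses of its bricks with $\beta=0$ and $\beta=1$, and put $w=u+v$ and $m=\min(u,v)$. Dividing bricks into scalar multiples, form finitely many pairs $(t\rho,t\rho')$ with $\sum t=m$. Here $\rho=\rho_1\times\rho_2$ and $\rho'=\rho'_1\times\rho'_2$ are products of probability measures, with $\beta=0$ under $\rho$ and $\beta=1$ under $\rho'$.

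For $i=1,2$ there is a $\{\pm1\}$-valued function $s_i$ of $X_i$ such that $\E[s_i\mid Y_i]$ has $L^1$ norm less than $\delta$ under each of the finitely many measures $\rho_i,\rho'_i$. To see this, assign independent random signs to the possible values of the first $n$ digits of $X_i$, as in approximate purification \cite{AKRRW}. The mean square of $\E[s_i\mid Y_i]$ is then the probability that two conditionally independent copies of $X_i$ given $Y_i$ share $n$ digits. This tends to zero because the conditional laws are atomless.

Consider one pair. Put
\[
a=\E_{\rho_1}[s_1\mid Y_1],\qquad \sigma=\frac{s_1-a}{1+|a|},\qquad \tau=\E_{\rho_1}[\sigma\mid X_1].
\]
Then $|\sigma|,|\tau|\le1$ and $\E_{\rho_1}[\sigma\mid Y_1]=0$. Both $\sigma$ and $\tau$ have mean zero and are within $2\delta$ of $s_1$ in $L^1(\rho_1)$. Define $\sigma'$ and $\tau'$ in the same way from $s_2$ and $\rho'_2$. Now replace
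\[
\rho+\rho'\qquad\text{by}\qquad(1+\sigma\tau')\rho+(1-\tau\sigma')\rho' .
\]

The four marginals \eqref{pairs} are unchanged. On $(X_1,X_2)$ the two perturbations are $\tau\tau'P_C$ and $-\tau\tau'P_C$, which cancel. On $(Y_1,Y_2)$ each vanishes, because $\sigma$ and $\sigma'$ have conditional mean zero. On $(X_i,Y_i)$ each vanishes, because its other factor has mean zero. Each of the two measures keeps its mass, so the law of the first $k$ digits is unchanged. Each is also a sum of two bricks, since
\[
1+xy=\tfrac12(1+x)(1+y)+\tfrac12(1-x)(1-y).
\]
Making this replacement for all pairs and all $C$ therefore gives some $\lambda'\in\cC$ with the same law of the first $k$ digits.

It remains to estimate $e(\lambda')$. Write $s=s_1s_2$, so that $|\int s\,dP_C|\le\delta$. Over $C$, the new masses with $\beta=0$ and $\beta=1$ have densities $u+ms+\gamma$ and $v-ms-\gamma$ with respect to $P_C$, where $\|\gamma\|_1\le4m\delta$. Predict $\beta$ on $C$ by $(v-ms)/w\in[0,1]$. The squared error is at most
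\[
\int\frac{(u+ms)(v-ms)}{w}\,dP_C+4m\delta\le\frac{uv}w-\frac{m^2}w+5w\delta .
\]
Let $e_0=\sum_C uv/w$. Then $e_0\le1/4$, and $e_0<e(\lambda)+\delta$ because $\phi$ is constant on each $C$. Since $m\ge uv/w$ and $\sum_C w\le1$, the Cauchy--Schwarz inequality gives $\sum_C m^2/w\ge e_0^2$. Adding the contribution of the bricks set aside, we conclude that
\[
e(\lambda')\le e_0-e_0^2+6\delta\le e(\lambda)-e(\lambda)^2+7\delta .\qedhere
\]
\end{proof}

\end{document}
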